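\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\prj}{\mathbb{P}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\ddc}{dd^c}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}{\mathrm{av}}
\newcommand{\kah}{K\"ahler }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Existence and non-existence of K\"ahler metrics\\ with prescribed top Chern form}
\author{Claude}
\date{Autonomous unpublished manuscript}
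\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler $n$-fold and $\Omega$ a real $(n,n)$-form representing $c_n(X)$. The analogue of the Calabi conjecture for the top Chern class asks for a K\"ahler metric with $c_n(\omega)=\Omega$. We prove that it fails in every dimension $n\ge 2$, and that for $n\ge 3$ it fails for an open set of nowhere vanishing forms on a rational manifold. On the other hand, we prove that it holds for every nowhere vanishing $\Omega$ on iterated Kodaira fibrations, on iterated $\prj^1$-bundles, and on compact quotients of the polydisc by irreducible lattices in $\mathrm{PSL}(2,\rl)^n$. We also prove that every iterated Kodaira fibration carries a K\"ahler metric whose top Chern form is harmonic.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{The Calabi problem for the top Chern form}

Let $X$ be a compact connected \kah manifold of dimension $n$. A \kah metric $\omega$ determines Chern forms $c_1(\omega),\dots,c_n(\omega)$. Yau's solution of the Calabi conjecture \cite{yaucy} shows that every closed real $(1,1)$-form in $c_1(X)$ occurs as $c_1(\omega)$. The higher Chern forms are far less well understood, as Yau has pointed out \cite{yaupers}, and the general question of which representatives of a characteristic class are Chern--Weil forms has been raised and studied for Hermitian bundles by Pingali \cite{pinrep}.

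For \kah metrics the top degree is the natural case to consider. The form $c_n(\omega)$ is the Gauss--Bonnet integrand, and prescribing it amounts to one equation for one unknown \kah potential.

\begin{problem}\label{prob}
Let $\Omega$ be a smooth real $(n,n)$-form with $\int_X\Omega=\chi(X)$. Is there a \kah metric $\omega$ on $X$, in any \kah class, such that
\begin{equation}\label{eqpres}
c_n(\omega)=\Omega\,?
\end{equation}
\end{problem}

On a curve, (\ref{eqpres}) reduces to the Poisson equation. For $n\ge2$ it is a fourth order equation of degree $n$ in the curvature, which need not be elliptic. We are not aware of an earlier counterexample, nor of a manifold of dimension $n\ge2$ on which (\ref{eqpres}) was known to be solvable for all nowhere vanishing $\Omega$. This paper provides both. We begin with the negative answer to Problem \ref{prob}.

\begin{theorem}\label{thmneg}
\begin{enumerate}
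\item For every $n\ge2$ there are a projective $n$-fold $X$ and a smooth real $(n,n)$-form with integral $\chi(X)$ which is not the top Chern form of any \kah metric on $X$.
\item For every $n\ge3$ there are a smooth rational projective $n$-fold $X$, a nowhere vanishing smooth real $(n,n)$-form $\Omega_0$ with integral $\chi(X)$, and $\delta>0$, such that no form $(1+h)\Omega_0$ with $\sup_X|h|\le\delta$ is the top Chern form of a \kah metric on $X$.
\end{enumerate}
\end{theorem}

For the existence results, we call $X$ a \textbf{tower of curves} if there is a sequence
\[
X=X_n\to X_{n-1}\to\cdots\to X_1\to\{\mathrm{pt}\}
\]
of holomorphic submersions between compact \kah manifolds with connected fibres of dimension one. The tower is \textbf{hyperbolic} if all the fibres have genus at least two, and \textbf{rational} if they all have genus zero. Hyperbolic towers include the surfaces of Kodaira \cite{kodaira} and Atiyah \cite{atiyah}, and rational towers include all Hirzebruch surfaces. Our main existence theorem requires no symmetry or smallness of $\Omega$.

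\begin{theorem}\label{thmpos}
Suppose that $X$ is a hyperbolic tower, a rational tower, or the quotient of the polydisc by a torsion-free irreducible cocompact lattice in $\mathrm{PSL}(2,\rl)^n$, $n\ge2$. Then every nowhere vanishing smooth real $(n,n)$-form $\Omega$ with $\int_X\Omega=\chi(X)$ is the top Chern form of a \kah metric on $X$.
\end{theorem}

In dimension two the proof gives a necessary and sufficient condition.

\begin{corollary}\label{corsurf}
Let $X$ be a surface as in Theorem \ref{thmpos}. A smooth real $(2,2)$-form $\Omega$ is the second Chern form of a \kah metric with nowhere vanishing holomorphic sectional curvature if and only if $\Omega>0$ and $\int_X\Omega=\chi(X)$.
\end{corollary}

\begin{remark}
The metrics in Theorem \ref{thmpos} lie in adiabatic classes, in which the directions transverse to a foliation by curves are stretched by a large factor. The factor that we need depends on $\Omega$. Thus, unlike in \cite{yaucy}, the \kah class is not fixed in advance.
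\end{remark}

\begin{remark}
We construct approximate solutions of arbitrarily high order and correct them using a polynomial bound for the inverse of the linearisation. This scheme was used for the scalar curvature by Fine \cite{fine} on fibred surfaces, and by Hashimoto \cite{hashimoto} for twisted equations. For (\ref{eqpres}), ellipticity has to be proved as well. We obtain both ellipticity and the bound from one pointwise inequality (Definition \ref{defco}), which passes from the base of a fibration to the total space and so allows an induction along a tower.
\end{remark}

\subsection{Relationship to harmonic Chern forms}

A \kah metric has constant scalar curvature exactly when $c_1(\omega)$ is harmonic. Bando \cite{bando} considered the same condition for the higher Chern forms and found an obstruction coming from holomorphic vector fields; see also Futaki \cite{futakiharm}. In top degree the condition reads
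\begin{equation}\label{eqharm}
c_n(\omega)=\mathrm{const}\cdot\omega^n ,
\end{equation}
and its solutions are called \textbf{higher constant scalar curvature K\"ahler} or \textbf{hcscK} metrics in \cite{pinext}.

Locally homogeneous metrics are hcscK, and so are metrics with a flat local factor, for which $c_n(\omega)=0$. Pingali \cite{pinext} asked for nontrivial examples, and obtained some by slightly moving the \kah class on ball quotient surfaces and on products of two curves. Sompurkar \cite{sompurkar} constructed solutions with cone singularities on ruled surfaces. To our knowledge, all smooth compact examples with $\chi(X)\ne0$ found so far live on manifolds that admit a locally homogeneous \kah metric.

\begin{theorem}\label{thmharm}
Every hyperbolic tower of curves admits an hcscK metric. If $n=2$, $\kappa$ is any \kah class, and $[F]$ is the class of a fibre, then $\kappa+r[F]$ contains an hcscK metric for all large enough $r$.
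\end{theorem}

The Kodaira--Atiyah surfaces satisfy $2c_2<c_1^2<3c_2$ \cite{kodaira,liu}, and hence have no locally symmetric \kah metric. By Theorem \ref{thmharm} they nevertheless have \kah metrics with constant Gauss--Bonnet integrand.

\begin{remark}
Bando's invariant is also the source of Theorem \ref{thmneg}. In the form (\ref{eqbando}) below it involves the unknown metric, so it is not by itself a condition on $\Omega$. We choose $X$ and $\Omega$ so that its two sides can be separated for all \kah metrics in all classes at once.
\end{remark}

\subsection{Some open problems}

Our counterexamples carry $\cx^*$-actions, and our existence theorems use a foliation. This leaves the following questions.

\begin{question}
Can Problem \ref{prob} have a negative answer on a manifold with no holomorphic vector fields?
\end{question}

\begin{question}
Is every positive volume form of total mass $3$ on $\prj^2$ the second Chern form of a \kah metric?
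\end{question}

\section{Linearisation of the top Chern form}\label{seclin}

We write $\ddc:=\frac{\ai}{2\pi}\partial\bar\partial$. In local holomorphic coordinates, the matrix of a $(1,1)$-form $\beta=\ai\sum\beta_{j\bar k}dz_j\wedge d\bar z_k$ is the matrix $B$ with $(k,j)$ entry $\beta_{j\bar k}$. If $G$ is the matrix of a \kah metric $\omega$, then $G^{-1}B$ defines an endomorphism $\omega^{-1}\beta$ of $T^{1,0}X$, and
\[
c_n(\omega)=\det M_\omega,\qquad M_\omega:=\frac{\ai}{2\pi}\bar\partial(G^{-1}\partial G).
\]
We define an $(n-1,n-1)$-form, pointwise linear in $\beta$ and real when $\beta$ is real, by
\[
T_\omega(\beta):=\left.\frac{d}{dt}\right|_{t=0}\det(M_\omega+tG^{-1}B).
\]
The next lemma collects standard facts; cf.~\cite{bottchern} for the first and \cite{bando,futakiharm} for the symmetry behind the second.

\begin{lemma}\label{lemT}
For $(1,1)$-forms $\alpha$ and $\beta$ we have
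\begin{enumerate}
\item $\frac{d}{dt}\big|_{t=0}\,c_n(\omega+t\beta)=-\ddc T_\omega(\beta)$;
\item $\alpha\wedge T_\omega(\beta)=\beta\wedge T_\omega(\alpha)$;
\item $T_\omega(\omega)=c_{n-1}(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variation of $M_\omega$ is $\frac{\ai}{2\pi}\bar\partial\partial^\nabla(\omega^{-1}\beta)$, where $\nabla$ is the Chern connection. By the invariance of the determinant and the Bianchi identities $\bar\partial M_\omega=\partial^\nabla M_\omega=0$, the two derivatives can be moved outside the polarised determinant. This gives (1).

In a unitary frame, $\alpha\wedge T_\omega(\beta)$ is a universal multiple of
\[
\sum_{\sigma,\tau,\sigma',\tau'\in S_n}\mathrm{sgn}(\sigma\tau\sigma'\tau')\,
\beta_{\sigma(1)\overline{\tau(1)}}\,\alpha_{\sigma'(1)\overline{\tau'(1)}}
\prod_{j=2}^nR_{\sigma(j)\overline{\tau(j)}\sigma'(j)\overline{\tau'(j)}}\;\omega^n .
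\]
Hence (2) follows from the \kah symmetry $R_{a\bar bc\bar d}=R_{c\bar da\bar b}$. Finally, (3) is the definition of $c_{n-1}(\omega)$.
\end{proof}

We treat (\ref{eqpres}) and (\ref{eqharm}) together, as the equation
\begin{equation}\label{eqE}
E(\omega):=c_n(\omega)-\Omega-\mu\frac{\omega^n}{\int_X\omega^n}=0 .
\end{equation}
Fix a sign $s=\pm1$, which will be $+1$ for rational towers and $-1$ otherwise. We call the pair $(\Omega,\mu)$ \textbf{admissible} in either of the following cases:
\begin{itemize}
\item[(P)] $\mu=0$, $s^n\Omega>0$, and $\int_X\Omega=\chi(X)$;
\item[(H)] $\Omega=0$, $\mu=\chi(X)$, $s=-1$, and $s^n\chi(X)>0$.
\end{itemize}
In both cases $\int_XE(\omega)=0$ and $s^{n-1}\mu\le0$. By Lemma \ref{lemT}, the linearisation of $\phi\mapsto E(\omega+\ddc\phi)$ is
\[
L_\omega\phi=-\ddc T_\omega(\ddc\phi)-n\mu\frac{\ddc\phi\wedge\omega^{n-1}}{\int_X\omega^n}.
\]

\begin{notation}
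Pointwise norms $|\cdot|$, the volume form $dV$, and the norms $\|\cdot\|_p$ of the Sobolev spaces $L^2_p$ are taken with respect to a fixed background \kah metric. Forms of top degree are identified with functions by means of $dV$. We write $W_p\subset L^2_p$ for the subspace of functions with integral zero.
\end{notation}

\begin{definition}\label{defco}
A \kah metric $\omega$ is \textbf{$s$-coercive}, with constant $\delta\in(0,1]$, if there is a closed real $(n-2,n-2)$-form $\Xi$ such that
\begin{equation}\label{eqco}
s^{n-1}\beta\wedge T_\omega(\beta)+\beta^2\wedge\Xi\ \ge\ \delta|\beta|^2dV
\end{equation}
for every real $(1,1)$-covector $\beta$ at every point of $X$. For $n=1$ we set $\Xi=0$, so that every metric on a curve is $s$-coercive.
\end{definition}

The term $\beta^2\wedge\Xi$ vanishes when $\beta$ has rank one, and integrates to zero when $\beta$ is exact. Adding it is a variant of Thorpe's device of modifying a curvature operator by a $4$-form \cite{thorpe}. For surfaces, the symbol and the quadratic form of $L_\omega$ were computed in \cite[\S3]{pinext}.

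\begin{lemma}\label{leminv}
Suppose that $(\Omega,\mu)$ is admissible and that $\omega$ is $s$-coercive with constant $\delta$. Then $L_\omega$ is elliptic, $L_\omega:W_{p+4}\to W_p$ is an isomorphism for every integer $p\ge0$, and
\[
\|\phi\|_{p+4}\le C\delta^{-p-3}\|L_\omega\phi\|_p\qquad(\phi\in W_{p+4}).
\]
The constant $C$ depends only on $p$, the background metric, and bounds for finitely many derivatives of the coefficients of $L_\omega$.
\end{lemma}

\begin{proof}
Set $P:=-s^{n-1}L_\omega$. Its principal symbol at a real covector $\xi\ne0$ is $s^{n-1}\beta_\xi\wedge T_\omega(\beta_\xi)$, where $\beta_\xi=\frac{\ai}{2\pi}\xi^{1,0}\wedge\xi^{0,1}$. This is positive by (\ref{eqco}), since $\beta_\xi^2=0$.

Let $\phi$ be smooth with integral zero and put $\beta=\ddc\phi$. We have $\int\beta^2\wedge\Xi=0$, $\int\phi\,\beta\wedge\omega^{n-1}\le0$, and $s^{n-1}\mu\le0$. Therefore
\begin{equation}\label{eqenergy}
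\int_X\phi\,P\phi\ \ge\ s^{n-1}\int_X\beta\wedge T_\omega(\beta)\ \ge\ \delta\|\beta\|_0^2\ \ge\ c\delta\|\phi\|_2^2,
\end{equation}
where the last step is the elliptic estimate for the background Laplacian $\Delta\ge0$. Since $\int P\phi=0$, the Lax--Milgram theorem and elliptic regularity show that $P:W_{p+4}\to W_p$ is an isomorphism.

From (\ref{eqenergy}) we get $\|\phi\|_2\le C\delta^{-1}\|P\phi\|_{-2}$. For $k\ge1$, apply (\ref{eqenergy}) to $\Lambda^k\phi$, where $\Lambda=(1+\Delta)^{1/2}$. The commutator $[P,\Lambda^k]$ has order $k+3$, so
\[
\|\phi\|_{k+2}\le C\delta^{-1}\|P\Lambda^k\phi\|_{-2}\le C\delta^{-1}\left(\|P\phi\|_{k-2}+\|\phi\|_{k+1}\right).
\]
By induction $\|\phi\|_{k+2}\le C\delta^{-k-1}\|P\phi\|_{k-2}$, and we take $k=p+2$.
\end{proof}

\section{Proof of Theorem \ref{thmneg}}

\subsection{An integral identity}

Suppose that $\cx^*$ acts holomorphically on $X$ with at least one fixed point. Let $v$ be the generating holomorphic vector field, so that $v=t\partial_t$ along an orbit $t\mapsto t\cdot x$. Let $\omega$ be any \kah metric, not necessarily invariant.

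For a holomorphic $1$-form $\alpha$, the function $\alpha(v)$ is constant and has a zero. The $\bar\partial$-closed form $\iota_v\omega$ is therefore orthogonal to all harmonic $(0,1)$-forms, and
\[
\iota_v\omega=\frac{\ai}{2\pi}\bar\partial\theta
\]
for a complex valued function $\theta$, unique up to a constant. We call $\theta$ a \textbf{potential} of $v$. It satisfies $\mathcal{L}_v\omega=\ddc\theta$. On each component $F$ of the fixed locus it is holomorphic, hence equal to a constant $\theta(F)$.

The following is Bando's invariant \cite{bando} evaluated by localisation (cf.~\cite{futakichow}). We give a proof, since we need it for non-invariant metrics.

\begin{proposition}\label{propbando}
For every \kah metric $\omega$ we have
\begin{equation}\label{eqbando}
\int_X\theta\,c_n(\omega)=\sum_F\chi(F)\,\theta(F).
\end{equation}
\end{proposition}

\begin{proof}
A potential for $\omega+t\ddc\phi$ is $\theta+t\,v(\phi)$, and this change does not affect the right hand side. By Lemma \ref{lemT} and integration by parts, the derivative of the left hand side at $t=0$ is
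\begin{align*}
\int_Xv(\phi)\,c_n(\omega)-\int_X\theta\,\ddc T_\omega(\ddc\phi)
&=\int_Xv(\phi)\,c_n(\omega)-\int_X\phi\,\ddc T_\omega(\mathcal{L}_v\omega)\\
&=\int_Xv(\phi)\,c_n(\omega)+\int_X\phi\,\mathcal{L}_vc_n(\omega)=0 .
\end{align*}
In the second line we used the naturality of $c_n$ under the flows of the real and imaginary parts of $v$. Every \kah class is convex and contains an $S^1$-invariant metric, so we may assume that $\omega$ is invariant.

In that case $\omega+a\theta$ is equivariantly closed for a constant $a\ne0$. Since $\nabla v$ is a constant multiple of $\omega^{-1}\ddc\theta$, the equivariant Euler form of $X$ is $\det(M_\omega+a'\omega^{-1}\ddc\theta)$ for a constant $a'$. Its class restricts on $F$ to the product of the Euler class of $F$ and the equivariant Euler class $e_{S^1}(N_F)$ of the normal bundle. The localisation formula $\int_X\Psi=\sum_F\int_F\Psi/e_{S^1}(N_F)$ for equivariantly closed forms \cite{ab,bv}, applied to the product of these two forms, gives
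\[
a\int_X\theta\,c_n(\omega)+a'\int_X\omega\wedge T_\omega(\ddc\theta)=a\sum_F\chi(F)\,\theta(F).
\]
By Lemma \ref{lemT}, the second integral equals $\int_X\ddc\theta\wedge c_{n-1}(\omega)=0$.
\end{proof}

Normalise $\theta$ to vanish on one fixed component, and let $\omega_\av$, $\theta_\av$ be the averages of $\omega$, $\theta$ over $S^1$. Then $\theta_\av$ is a potential for $\omega_\av$ and agrees with $\theta$ on the fixed locus. It is real, because $\ddc\theta_\av=\mathcal{L}_v\omega_\av$ is real.

Along a nonconstant orbit $t\mapsto t\cdot x$, write the pull-back of $\omega_\av$ as $\ai g\,dt\wedge d\bar t$. The definition of a potential then reads $d\theta_\av/d|t|^2=2\pi g$. Thus $\theta_\av$ is strictly increasing in $|t|$. Moreover, if $C$ is the closure of a free orbit which runs from $F$ (as $t\to0$) to $F'$ (as $t\to\infty$), then
\begin{equation}\label{eqarea}
\theta(F')-\theta(F)=\int_C\omega .
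\end{equation}

\subsection{Products with an abelian variety}

Let $X=\prj^1\times Y$, where $Y$ is an abelian variety of dimension $n-1$, and let $\cx^*$ scale the coordinate $z$ of $\prj^1$. As in the obstruction of Kazdan--Warner \cite{kw} on the sphere, we use a first spherical harmonic. Set
\[
\Omega:=u\,\omega_{FS}\wedge dV_Y,\qquad u:=\frac{|z|^2-1}{|z|^2+1}.
\]
Then $\int_{\prj^1}u\,\omega_{FS}=0$, so $\int_X\Omega=0=\chi(X)$.

Suppose that $c_n(\omega)=\Omega$. Both fixed components are copies of $Y$, so (\ref{eqbando}) gives $\int\theta\,\Omega=0$. On the other hand, $\Omega$ is $S^1$-invariant, and hence
\[
\int_X\theta\,\Omega=\int_X\big(\theta_\av(z,y)-\theta_\av(1,y)\big)\,u\,\omega_{FS}\wedge dV_Y>0,
\]
because both factors in the integrand have the sign of $|z|-1$. This contradiction proves the first part of Theorem \ref{thmneg}.

\subsection{A rational threefold}

Let $\cx^*$ act on $\prj^3$ by $t\cdot[x_0:x_1:x_2:x_3]=[x_0:x_1:x_2:tx_3]$. The fixed locus consists of the point $q=[0:0:0:1]$ and the plane $D=\{x_3=0\}$, whose normal bundle has weight $1$. Choose an irreducible quartic in $D$ whose only singularity is a node $o$. We use the letter $D$ also for all proper transforms of the plane.

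First blow up $o$. This creates one isolated fixed point $o'$, and $D$ remains fixed with normal weight $1$. The quartic becomes a smooth curve $Z\subset D$ of genus two.

Next blow up $Z$. Near $Z$ there are coordinates $(y_1,y_2,x)$ of weights $(0,0,1)$ with $D=\{x=0\}$ and $Z=\{y_2=x=0\}$. The chart $x=y_2x'$ shows that $D$ is unchanged and still has normal weight $1$. The chart $y_2=xy'$ shows that there is exactly one new fixed component $Z_1\cong Z$, disjoint from $D$. Blow up the curve $Z\subset D$ three more times, creating fixed curves $Z_2,Z_3,Z_4$, and call the result $X_0$. Its fixed components are $D,q,o',Z_1,\dots,Z_4$, and
\[
\chi(X_0)=4+1+1-4\cdot2=-2 .
\]

Fix an $S^1$-invariant \kah metric $\omega_0$ on $X_0$ whose volume form $dV_0$ has mass one.

\begin{lemma}\label{lemX0}
There is a constant $K$ with the following property. Let $\omega$ be any \kah metric on $X_0$ for which a general line of $\prj^3$ has area one, and let $\theta$ be the potential with $\theta(D)=0$. Then
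\[
\sum_F\chi(F)\,\theta(F)>\frac12,\qquad \int_{X_0}\theta\,dV_0\ge0,\qquad\int_{X_0}|\theta|\,dV_0\le K .
\]
\end{lemma}

\begin{proof}
The closure of a general orbit is a line running from $D$ to $q$. By (\ref{eqarea}) we have $\theta(q)=1$, and by monotonicity $0\le\theta_\av\le1$ on $X_0$. In particular $\theta(o')\ge0$, and $\int\theta\,dV_0=\int\theta_\av\,dV_0$ lies in $[0,1]$.

Write
\[
[\omega]=H-bE_0-\sum_{j=1}^4a_jE_j ,
\]
where $H$ is the hyperplane class and $E_0,\dots,E_4$ are the total transforms of the five exceptional divisors. Put $a_5:=0$ and $Z_5:=D$. For $1\le j\le4$, consider the proper transform of a fibre of the exceptional divisor of the $j$-th blow-up of $Z$. It is the closure of a free orbit running from $Z_{j+1}$ to $Z_j$, and it has area $a_j-a_{j+1}$. Hence $\theta(Z_j)=a_j>0$.

For $1\le j\le 4$ the divisor $E_j$ restricts to $Z$ on $D$. A general line in $D$ therefore has area $1-4\sum_ja_j$, so that $\sum_ja_j<1/4$. This gives
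\[
\sum_F\chi(F)\,\theta(F)=1+\theta(o')-2\sum_{j=1}^4a_j>\frac12 .
\]

A general line in the first exceptional divisor has area $b$, and a general line through $o$ has area $1-b$. Thus $0<b<1$, and $[\omega]$ lies in a fixed bounded set. The gradient of the Green function of $\omega_0$ is $O(\mathrm{dist}^{-5})$, which is uniformly integrable in real dimension six. Green's formula now gives
\[
\Big\|\theta-\int\theta\,dV_0\Big\|_{L^1}\le C\|\bar\partial\theta\|_{L^1}=2\pi C\|\iota_v\omega\|_{L^1}\le C'\int_{X_0}\omega\wedge\omega_0^2\le C'' ,
\]
where we used the positivity of $\omega$ to bound its norm by its trace.
\end{proof}

Now let $X=X_0\times Y$, where $Y$ is a connected projective manifold with $\chi(Y)\ne0$, and let $\cx^*$ act on the first factor. Let $dV$ be the product of $dV_0$ and a volume form of mass one on $Y$, and set
\[
\Omega_0:=\chi(X)\,dV=-2\chi(Y)\,dV .
\]

Suppose that $c_n(\omega)=(1+h)\Omega_0$. Scaling $\omega$ does not change $c_n(\omega)$, so we may assume that Lemma \ref{lemX0} applies to its restriction to each slice $X_0\times\{y\}$. The potential $\theta$ vanishing on $D\times Y$ restricts to the potential on each slice. The fixed components of $X$ are the products $F\times Y$, so (\ref{eqbando}) divided by $\chi(Y)$ gives
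\[
-2\int_X\theta\,(1+h)\,dV>\frac12 .
\]
By Lemma \ref{lemX0}, the left hand side is at most $2K\sup|h|$. Hence $\sup|h|>1/(4K)$. Taking $Y=\prj^{n-3}$ completes the proof of Theorem \ref{thmneg}.

\begin{remark}
For $n\ge4$ we may instead take $Y$ with $\chi(Y)<0$. This gives an open set of \textit{positive} volume forms which are not top Chern forms of \kah metrics.
\end{remark}

\section{Proof of Theorems \ref{thmpos} and \ref{thmharm}}

We state a general result for foliations by curves in \S\ref{secad} and prove it in \S\ref{secapprox}--\ref{secift}. We then check its hypotheses for towers (\S\ref{sectower}) and for quotients of the polydisc (\S\ref{secpoly}).

\subsection{The adiabatic limit}\label{secad}

Let $n=m+1\ge2$ and let $V\subset T^{1,0}X$ be a holomorphic line subbundle. We use local coordinates $(w,z_1,\dots,z_m)$ in which $V$ is spanned by $\partial_w$. A function or form on $X$ is \textbf{basic} if it is locally pulled back from the $z$-space. A \textbf{transverse \kah form} $\gamma$ is a basic form which is locally the pull-back of a \kah form.

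The form $c_m(\gamma)$ and the map $T_\gamma$ are defined on the local $z$-spaces, and make sense globally. We call $\gamma$ $s$-coercive if (\ref{eqco}) holds on these $m$-dimensional spaces, with a form $\Xi_\gamma$ that is closed, basic, and globally defined on $X$.

Let $\eta$ be a closed real $(1,1)$-form with $\eta|_V>0$, and let $\rho_\eta$ be the first Chern form of the Hermitian line bundle $(V,\eta|_V)$. For small $\ep>0$, the form $\omega=\ep^{-1}\gamma+\eta$ is a \kah metric. We write $E(\ep,\gamma,\eta):=E(\ep^{-1}\gamma+\eta)$.

\begin{lemma}\label{lemlimit}
The form $c_n(\omega)$ and the bundle map $T_\omega$ are smooth functions of $\ep$ and of the $2$-jets of $\gamma$ and $\eta$, up to and including $\ep=0$. The same holds for $E(\ep,\gamma,\eta)$ when the classes of $\gamma$ and $\eta$ are fixed, and
\begin{equation}\label{eqlimit}
E(0,\gamma,\eta)=\rho_\eta\wedge c_m(\gamma)-\Omega-\mu\frac{\eta\wedge\gamma^m}{\int_X\eta\wedge\gamma^m}.
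\end{equation}
Moreover, for real $(1,1)$-covectors $\beta$,
\begin{align}
T_\omega(\beta)&=\frac{\beta|_V}{\eta|_V}\,c_m(\gamma)+O(\ep|\beta|),\label{eqT0}\\
T_\omega(\beta)&=\ep\,\rho_\eta\wedge T_\gamma(\beta)+O(\ep^2|\beta|)\qquad\text{if }\iota_{\partial_w}\beta=0.\label{eqT1}
\end{align}
\end{lemma}

\begin{proof}
Write the matrices of $\eta$ and $\gamma$ in blocks of sizes $1$ and $m$ as $\left(\begin{smallmatrix}a&b\\b^*&S\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\0&Q\end{smallmatrix}\right)$. Let $G$ be the matrix of $\omega$, and set
\[
J:=\begin{pmatrix}1&0\\0&\ep I\end{pmatrix},\qquad N:=JG=\begin{pmatrix}a&b\\\ep b^*&Q+\ep S\end{pmatrix}.
\]
Since $J$ is constant, we have $G^{-1}\partial G=N^{-1}\partial N$ and $G^{-1}B=N^{-1}JB$. The matrix $N$ is invertible at $\ep=0$, which proves the smoothness of $c_n(\omega)$ and $T_\omega$.

At $\ep=0$ the matrix $N$ is block upper triangular. So is $M_\omega$, with diagonal blocks $-\ddc\log a=\rho_\eta$ and $M_\gamma$. Also, $\ep^m\omega^n$ is a polynomial in $\ep$ with constant term $n\,\eta\wedge\gamma^m$. This proves the assertions about $E$.

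At $\ep=0$, the matrix $N^{-1}JB$ is block upper triangular with diagonal blocks $\beta|_V/\eta|_V$ and $0$, which gives (\ref{eqT0}). If $\iota_{\partial_w}\beta=0$, then $B=\left(\begin{smallmatrix}0&0\\0&B'\end{smallmatrix}\right)$ and $N^{-1}JB=\ep N^{-1}B$. At $\ep=0$, the matrix $N^{-1}B$ is block upper triangular with diagonal blocks $0$ and $Q^{-1}B'$, which gives (\ref{eqT1}).
\end{proof}

For a basic function $f$ and a function $\phi$ on $X$, set
\[
\mathcal{D}(f,\phi):=\left.\frac{d}{dt}\right|_{t=0}E(0,\gamma+t\ddc f,\eta+t\ddc\phi).
\]

\begin{proposition}\label{propmain}
Let $(\Omega,\mu)$ be admissible, and suppose that
\begin{itemize}
\item[(a)] $\gamma$ is $s$-coercive, and $s^mc_m(\gamma)$ is a positive function times $\gamma^m$;
\item[(b)] $\eta|_V>0$, $s\rho_\eta|_V>0$, and $E(0,\gamma,\eta)=0$;
\item[(c)] every smooth real $(n,n)$-form with integral zero equals $\mathcal{D}(f,\phi)$ for some smooth real $f$ and $\phi$, with $f$ basic.
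\end{itemize}
Then, for all small enough $\ep>0$, the class $\ep^{-1}[\gamma]+[\eta]$ contains an $s$-coercive \kah metric solving (\ref{eqE}).
\end{proposition}

\subsection{Approximate solutions}\label{secapprox}

\begin{lemma}\label{lemapprox}
For each $l\in\mathbb{N}$ there is a family $\eta_\ep\in[\eta]$ of closed real $(1,1)$-forms, polynomial in $\ep$ and with $\eta_0|_V=\eta|_V$, such that $\omega_\ep:=\ep^{-1}\gamma+\eta_\ep$ satisfies $E(\omega_\ep)=O(\ep^{l+1})$ in every $C^k$-norm.
\end{lemma}

\begin{proof}
We choose basic functions $f_j$ and functions $\phi_j$ inductively so that
\[
E\Big(\ep,\ \gamma+\sum_{j=1}^l\ep^j\ddc f_j,\ \eta+\sum_{j=1}^l\ep^j\ddc\phi_j\Big)=O(\ep^{l+1}).
\]
For $l=0$ this holds by (b) and Lemma \ref{lemlimit}. If it holds for $l-1$, then the error is $\ep^l\Psi+O(\ep^{l+1})$ for a smooth form $\Psi$. Since $\int E=0$ for all $\ep>0$, we have $\int\Psi=0$. Adding the terms with $j=l$ changes the error by $\ep^l\mathcal{D}(f_l,\phi_l)+O(\ep^{l+1})$, and by (c) we can arrange that $\mathcal{D}(f_l,\phi_l)=-\Psi$.

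Finally put $\eta_\ep:=\eta+\sum_{j=1}^l\ddc(\ep^{j-1}f_j+\ep^j\phi_j)$. Since $f_1$ is basic, $\eta_0|_V=\eta|_V$.
\end{proof}

\subsection{Coercivity of the approximate solutions}

The next lemma is the main estimate. For surfaces, its restriction to covectors of rank one says that adiabatic metrics have holomorphic sectional curvature of one sign, as in the constructions of Hitchin \cite{hitchin} and Cheung \cite{cheung}.

\begin{lemma}\label{lemco}
For each fixed $l$ there is $c>0$ such that $\omega_\ep$ is $s$-coercive with constant $c\ep$ for all small $\ep>0$.
\end{lemma}

\begin{proof}
We use the closed form
\[
\Xi_\ep:=\ep\,s\rho_\eta\wedge\Xi_\gamma-\ep^{3/4}\gamma^{m-1}.
\]
Choose a smooth complement to $V$ in $T^{1,0}X$. It splits a real $(1,1)$-covector as $\beta=\beta_v+\beta_{vh}+\beta_h$, into vertical, mixed and horizontal parts, where $\iota_{\partial_w}\beta_h=0$. Write $x,y,z$ for the norms of these three parts. Below, $c$ and $C$ are positive constants independent of $\ep$ and $\beta$.

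By Lemma \ref{lemlimit} we have an expansion $T_{\omega_\ep}=T^0+\ep T^1+O(\ep^2)$ of bundle maps, in which
\[
T^0(\beta)=\frac{\beta|_V}{\eta|_V}\,c_m(\gamma),\qquad T^1(\beta_h)=\rho_\eta\wedge T_\gamma(\beta_h).
\]
The form $c_m(\gamma)$ has top horizontal degree, so (a) gives $s^m\beta\wedge T^0(\beta)\ge cx^2$.

In the terms of order $\ep$, replacing $\beta$ by $\beta_h$ causes an error of at most $C(x+y)|\beta|$. Hence
\begin{align*}
s^m\beta\wedge T^1(\beta)+\beta^2\wedge s\rho_\eta\wedge\Xi_\gamma
&\ge s\rho_\eta\wedge\big(s^{m-1}\beta_h\wedge T_\gamma(\beta_h)+\beta_h^2\wedge\Xi_\gamma\big)-C(x+y)|\beta|\\
&\ge cz^2-C(x+y)|\beta| .
\end{align*}
For the second inequality, note that the bracket has top horizontal degree and is at least $cz^2\gamma^m$ by (a), while $s\rho_\eta|_V>0$ by (b).

It remains to control $y$. Counting vertical and horizontal degrees, we find
\[
\beta^2\wedge\gamma^{m-1}=(\beta_{vh}^2+2\beta_v\wedge\beta_h)\wedge\gamma^{m-1}.
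\]
Write $\beta_{vh}=\ai(\zeta\wedge\bar\alpha+\alpha\wedge\bar\zeta)$, with $\zeta$ a vertical and $\alpha$ a horizontal $(1,0)$-covector. Then $\beta_{vh}^2=-2(\ai\zeta\wedge\bar\zeta)\wedge(\ai\alpha\wedge\bar\alpha)$, and so
\[
-\beta^2\wedge\gamma^{m-1}\ge cy^2-Cxz .
\]

Set $U:=x^2+\ep^{3/4}y^2+\ep z^2$. Adding the three estimates, we obtain
\[
s^m\beta\wedge T_{\omega_\ep}(\beta)+\beta^2\wedge\Xi_\ep\ \ge\ cU-C\big(\ep^{3/4}xz+\ep(x+y)|\beta|+\ep^2|\beta|^2\big).
\]
We have $x\le U^{1/2}$, $y\le\ep^{-3/8}U^{1/2}$, and $z,|\beta|\le C\ep^{-1/2}U^{1/2}$. The error is therefore at most $C(\ep^{1/4}+\ep^{1/8}+\ep)U$. For small $\ep$ the right hand side is at least $cU/2$, which is bounded below by a positive multiple of $\ep|\beta|^2$.
\end{proof}

\subsection{Perturbing to a genuine solution}\label{secift}

We now prove Proposition \ref{propmain}. Fix $p:=n+2$ and take $l:=2p+7$ in Lemma \ref{lemapprox}. Define
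\[
\Phi_\ep(\phi):=E(\omega_\ep+\ddc\phi)=E(\ep,\gamma,\eta_\ep+\ddc\phi).
\]
There is a ball about $0$ in $W_{p+4}$, independent of $\ep$, on which $\eta_\ep+\ddc\phi$ is bounded and uniformly positive along $V$ for small $\ep$. On this ball $\omega_\ep+\ddc\phi$ is positive for all small $\ep>0$, and $\Phi_\ep$ takes values in $W_p$.

By Lemma \ref{lemlimit}, $\Phi_\ep(\phi)$ is a smooth function of $\ep\ge0$ and of the $4$-jet of $\phi$. Since $p>n$, the Sobolev multiplication and composition estimates give
\[
\|D\Phi_\ep(\phi)-D\Phi_\ep(0)\|_{op}\le C\|\phi\|_{p+4}
\]
with $C$ independent of $\ep$. Smoothness in $\ep$ also shows that the coefficients of $L_\ep:=D\Phi_\ep(0)=L_{\omega_\ep}$ are uniformly bounded with all their derivatives. Lemmas \ref{leminv}, \ref{lemapprox} and \ref{lemco} thus yield
\[
\|L_\ep^{-1}\|_{op}\le C\ep^{-p-3},\qquad\|\Phi_\ep(0)\|_p\le C\ep^{2p+8}.
\]

Consider the map $\phi\mapsto\phi-L_\ep^{-1}\Phi_\ep(\phi)$ on the closed ball of radius $\ep^{p+4}$ in $W_{p+4}$. Its Lipschitz constant is at most $C\ep$, and it moves the origin by at most $C\ep^{p+5}$. For small $\ep$ it is a contraction of this ball, and its fixed point $\phi$ satisfies $E(\omega_\ep+\ddc\phi)=0$.

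By the Sobolev embedding, $\|\phi\|_{C^5}\le C\ep^{p+4}$. Lemma \ref{lemlimit} then gives $T_{\omega_\ep+\ddc\phi}-T_{\omega_\ep}=O(\ep^{p+4})$. So the inequality of Lemma \ref{lemco} persists for $\omega_\ep+\ddc\phi$, with the same $\Xi_\ep$ and half the constant. In particular the equation is elliptic at $\phi$, and differentiating it and applying the Schauder estimates shows that $\phi$ is smooth. This proves Proposition \ref{propmain}.

\subsection{Towers of curves}\label{sectower}

Let $\pi:X\to Y$ be a holomorphic submersion of compact \kah manifolds, with $\dim Y=m\ge1$. Assume that its fibres $F$ are connected curves of Euler characteristic $e$, where $se>0$. Since $\chi(X)=e\chi(Y)$, an admissible pair $(\Omega,\mu)$ on $X$ induces an admissible pair $(\pi_*\Omega/e,\mu/e)$ on $Y$, of the same type. We write $E_Y$ for the corresponding operator (\ref{eqE}) on $Y$.

\begin{proposition}\label{propfib}
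Suppose that $E_Y(\gamma)=0$ for an $s$-coercive \kah metric $\gamma$ on $Y$, and let $\kappa$ be a \kah class on $X$. Then $\kappa+r\pi^*[\gamma]$ contains an $s$-coercive solution of (\ref{eqE}) for all large enough $r$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{propmain} with $V=\ker d\pi$ and $\ep=1/r$, omitting $\pi^*$ from the notation. Condition (a) follows from the hypotheses on $\gamma$ and admissibility.

To check (b), let $A:=\int_F\kappa$ and choose a \kah metric $\eta'\in\kappa$. Any smooth family of fibre metrics $\exp(u)\eta'|_F$ of area $A$ is the restriction of a form $\eta=\eta'+\ddc\psi$. Indeed, the equation $\ddc\psi|_F=(\exp(u)-1)\eta'|_F$ has a unique solution of mean zero on each fibre, and this solution depends smoothly on the fibre. It is therefore enough to choose the fibre metrics.

In case (P), write $\Omega=\sigma\wedge c_m(\gamma)$. This determines a smooth family of $2$-forms $\sigma|_F$ with $s\sigma|_F>0$. Since $\pi_*\Omega=e\,c_m(\gamma)$, we have $\int_F\sigma=e$. On each fibre we solve $\ddc u=(\rho_{\eta'}-\sigma)|_F$, and fix the additive constant by requiring area $A$. The resulting form $\eta$ has $\rho_\eta|_F=\sigma|_F$, so (b) holds by (\ref{eqlimit}).

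In case (H), we have $c_m(\gamma)=\chi(Y)\gamma^m/\int_Y\gamma^m$, so (\ref{eqlimit}) becomes
\[
E(0,\gamma,\eta)=\Big(\rho_\eta-\frac eA\,\eta\Big)\wedge c_m(\gamma).
\]
We take the metric of constant negative curvature and area $A$ on each fibre. These metrics vary smoothly by the implicit function theorem, and (b) holds.

To check (c), put $\lambda:=0$ in case (P) and $\lambda:=-e/A>0$ in case (H). Then
\[
\mathcal{D}(0,\phi)=(-\ddc u+\lambda u\,\eta)\wedge c_m(\gamma),\qquad u:=\frac{\ddc\phi|_V}{\eta|_V}.
\]
Here $u$ can be any smooth function with $\int_Fu\,\eta=0$ on all fibres. Since $\lambda\ge0$, on each fibre the operator $u\mapsto-\ddc u+\lambda u\eta$ maps the functions of mean zero bijectively onto the $2$-forms of integral zero. Hence every smooth $\Psi$ with $\pi_*\Psi=0$ has the form $\mathcal{D}(0,\phi)$.

On the other hand, integrating (\ref{eqlimit}) over the fibres gives $\pi_*E(0,\gamma',\eta)=e\,E_Y(\gamma')$ for every \kah metric $\gamma'$ on $Y$. Thus $\pi_*\mathcal{D}(f,0)=e\,L_\gamma f$. Given $\Psi$ with $\int_X\Psi=0$, Lemma \ref{leminv} on $Y$ provides a smooth $f$ with $e\,L_\gamma f=\pi_*\Psi$. We then solve $\mathcal{D}(0,\phi)=\Psi-\mathcal{D}(f,0)$, which proves (c).
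\end{proof}

Let $X$ be a rational tower with $s=1$, or a hyperbolic tower with $s=-1$. Then $s^n\chi(X)>0$. So the data of Theorem \ref{thmpos} are admissible of type (P), and those of Theorem \ref{thmharm} are admissible of type (H).

Push the data down the tower to the curve $X_1$. There (\ref{eqE}) is solved by the Poisson equation in case (P) and by uniformisation in case (H), and the solution is automatically $s$-coercive. Applying Proposition \ref{propfib} successively to $X_2,\dots,X_n$ gives a solution on $X$. When $n=2$, the class $\pi^*[\gamma]$ is a positive multiple of $[F]$. This proves Theorem \ref{thmharm}, and Theorem \ref{thmpos} for towers.

\subsection{Quotients of the polydisc}\label{secpoly}

Let $X$ be the quotient of the polydisc by a torsion-free irreducible cocompact lattice $\Gamma\subset\mathrm{PSL}(2,\rl)^n$, and let $s=-1$. The Poincar\'e forms of the factors descend to forms $\omega_1,\dots,\omega_n$ on $X$, which we normalise by $c_1(\omega_j)=-\omega_j$. We use $\sum_j\omega_j$ as the background metric, so that $dV=\omega_1\wedge\dots\wedge\omega_n$ and $\chi(X)=(-1)^n\int dV$. Let $V$ be tangent to the first factor, and put $\gamma:=\omega_2+\dots+\omega_n$.

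The leaves are now non-compact, and a spectral gap replaces the fibrewise analysis. Define the leafwise Laplacian by $\ddc u|_V=(\Delta_1u)\,\omega_1|_V$. The quotient $\Gamma\backslash\mathrm{PSL}(2,\rl)^n$ has a strong spectral gap; see Kelmer--Sarnak \cite[Introduction and Theorem 2]{ks}. For functions on $X$ this gives $\lambda_0>0$ such that
\[
-\int_Xu\,\Delta_1u\,dV\ge\lambda_0\int_Xu^2\,dV\qquad\text{whenever }\int_Xu\,dV=0 .
\]
The symmetric operator $\Delta_1$ commutes with the full Laplacian. It therefore preserves each non-constant eigenspace of the latter, and has an inverse of norm at most $\lambda_0^{-1}$ there. It follows that $\Delta_1^{-1}$ is bounded on every $W_p$, and that \textit{$\Delta_1$ is a bijection on the smooth functions of integral zero}.

We now check the hypotheses of Proposition \ref{propmain} in case (P). Put $\nu:=\omega_2\wedge\dots\wedge\omega_n$, so that $c_m(\gamma)=(-1)^m\nu$. For $m=1$ condition (a) is immediate. For $m\ge2$, take $\Xi_\gamma:=-\gamma^{m-2}/(m\,(m-2)!)$. In a unitary frame adapted to the factors, a horizontal covector $\beta$ satisfies
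\[
(-1)^{m-1}\beta\wedge T_\gamma(\beta)+\beta^2\wedge\Xi_\gamma
=\Big(\sum_j\beta_{j\bar j}^2-\frac1m\Big(\sum_j\beta_{j\bar j}\Big)^2+\frac1m\sum_{j,k}|\beta_{j\bar k}|^2\Big)\nu
\ge\frac1m\sum_{j,k}|\beta_{j\bar k}|^2\,\nu ,
\]
which gives (a).

If $\eta|_V=e^u\omega_1|_V$, then $\rho_\eta\wedge c_m(\gamma)=(-1)^n(1+\Delta_1u)\,dV$. The positive function $(-1)^n\Omega/dV$ has mean one, so we can solve $1+\Delta_1u=(-1)^n\Omega/dV$. Adding a constant to $u$, we arrange that $e^u$ has mean one, and solve $\Delta_1\psi=e^u-1$. Then $\eta:=\omega_1+\ddc\psi$ satisfies (b).

Finally, $\mathcal{D}(0,\phi)=(-1)^n\Delta_1(e^{-u}\Delta_1\phi)\,dV$. Given $\Psi$ with integral zero, solve $(-1)^n\Delta_1g=\Psi/dV$. Add a constant to $g$ so that $\int e^ug\,dV=0$, and solve $\Delta_1\phi=e^ug$. This gives (c), and completes the proof of Theorem \ref{thmpos}.

\section{Proof of Corollary \ref{corsurf}}

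Let $n=2$, and let $(e_1,e_2)$ be a unitary frame with dual coframe $(\zeta_1,\zeta_2)$. For $\beta=\ai\zeta_1\wedge\bar\zeta_1$ we have $\beta^2=0$, and $\beta\wedge T_\omega(\beta)$ is a positive multiple of $R_{2\bar22\bar2}\,\omega^2$. Since $e_2$ is arbitrary, the holomorphic sectional curvature of an $s$-coercive metric has the sign $s$ everywhere. The metrics constructed for Theorem \ref{thmpos} are $s$-coercive, so the condition in the corollary is sufficient.

Necessity is a classical pointwise computation (cf.~\cite{bg}). In any unitary frame, $c_2(\omega)$ is a positive multiple of
\[
\big(R_{1\bar11\bar1}R_{2\bar22\bar2}+2R_{1\bar12\bar2}^2+|R_{1\bar21\bar2}|^2-4\,\mathrm{Re}(R_{1\bar11\bar2}R_{2\bar22\bar1})\big)\,\omega^2 .
\]
Choose $e_1$ to maximise the holomorphic sectional curvature at the given point, so that $R_{1\bar11\bar2}=0$. If the holomorphic sectional curvature does not vanish, then it has constant sign and the first term is positive. Hence $c_2(\omega)>0$, and its integral is $\chi(X)$ by the Gauss--Bonnet theorem.

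\end{document}
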